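# Almost-circular random normal matrices without Laplace's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Seo found the scaling limits of radial random normal matrices whose eigenvalues fill an annulus of width of order $1/n$, under several boundary conditions. They also found the limit laws of the largest and smallest modulus. We give one short proof of these theorems. In the logarithmic radius, the density at finite $n$ is exactly a discrete version of its limit, and the $n$ orthogonal norms are values of a single Laplace transform. Passing to the limit needs only dominated convergence and the fact that a convex function lies above its tangents.

## 1. Previous results and what is new

For a free boundary, the scaling limit is the weakly non-Hermitian kernel of Fyodorov, Khoruzhenko and Sommers [FKS]. In the present setting it follows from work of Ameur and Byun [AB], which uses Ward's equation and the classification of its translation invariant solutions [AKMW].

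Byun and Seo [BS] treated soft edges with confinement parameters (their Theorem 2.1), hard walls (Theorem 2.2) and the extreme moduli (Theorem 2.4). We use the numbering of the arXiv version. To my knowledge, theirs is the only earlier proof in this generality. Later work on thin annuli, such as [BC, N], concerns other ensembles.

We keep three standard ingredients of [BS]: orthogonality of monomials, a Riemann sum, and Kostlan's product formula [K]. What is new is that the asymptotic analysis joining them can be removed.

| In [BS] | Here |
|---|---|
| Laplace's method, uniformly around $n$ different critical points | One dominated convergence, with no expansion depending on the degree |
| Each norm split into three integrals, with a cutoff at distance $(\log n)/n$ | No splitting or cutoff; two tangent lines bound all tails |
| A second three-case expansion, for the weighted monomials | The exact identity (7) |
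| Separate proofs for confinement and for walls | One proof |
| For the Gumbel law, successive erfc, Riemann sum and endpoint approximations | An exact factorisation, then dominated convergence |

The proof uses no result of [BS], no potential theory and no special functions. At no extra cost it gives the off-diagonal kernel, mixed boundary conditions, and the asymptotic independence of the two extreme moduli. Two statements of [BS] need small corrections, which Section 6 shows to be unavoidable.

The logarithmic coordinate itself is classical. It turns a radial gas into a gas on a cylinder; see [CFS, SF]. The use of Kostlan's formula for extremes follows [R, CP, G].

## 2. The model and the theorems

Let $\Delta=\partial\bar\partial$ and $dA=d^2\zeta/\pi$. Let $Q_n(\zeta)=g_n(|\zeta|)$ with $g_n\in C^3(0,\infty)$. As in [BS], assume:

- $g_n(1)=0$, $g_n'(1)=1$, and $\Delta Q_n\ge0$ on $\mathbb C\setminus\{0\}$;
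- $|g_n'''|\le Cn$ on a fixed neighbourhood of $1$;
- $\rho_n:=\sqrt{n/\Delta Q_n(1)}\to\rho\in(0,\infty)$.

Throughout, $n$ is large and constants do not depend on $n$. The microscopic scale is
$$h=\rho_n/n=(n\Delta Q_n(1))^{-1/2}.$$
For real $\tau$, let $r_\tau$ solve $rg_n'(r)=2\tau$. Existence and uniqueness are checked in Section 3. Put $r_{-\infty}=0$ and $r_\infty=\infty$.

Fix $c_-,c_+\in(0,\infty)$ and $-\infty\le\tau_-<\tau_+\le\infty$. The potential with confinement parameters $c_\pm$ is
$$
g_n^c(r)=\begin{cases}
c_-g_n(r)+(1-c_-)\,g_n(r_0),& r<r_0,\\
g_n(r),& r_0\le r\le r_1,\\
c_+g_n(r)+(1-c_+)\big(g_n(r_1)+2\log(r/r_1)\big),& r>r_1.
\end{cases}
$$
The particles $\zeta_1,\dots,\zeta_n$ lie in $A_n=\{r_{\tau_-}\le|\zeta|\le r_{\tau_+}\}$ and have joint density proportional to
$$\prod_{j<k}|\zeta_j-\zeta_k|^2\prod_k e^{-ng_n^c(|\zeta_k|)}.$$
This family contains every boundary condition of [BS]. In particular, their values $c_-=\infty$ and $c_+=\infty$ mean walls at $\tau_-=0$ and $\tau_+=1$.

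We quote only the determinantal formula [F, Chapters 5 and 15]. Let $\varphi_1,\dots,\varphi_n$ be an orthonormal basis, in $L^2(dA)$, of the space of functions $P\,e^{-ng_n^c/2}\mathbf 1_{A_n}$ with $P$ a polynomial of degree less than $n$. Then the joint density is $|\det\varphi_j(\zeta_k)|^2/n!$, and the correlation functions are the determinants of the kernel
$$\mathbf K_n(\zeta,\eta)=\sum_j\varphi_j(\zeta)\overline{\varphi_j(\eta)}.$$

To describe the limits, put $a=\rho/2$ and $t_\tau=\rho(\tau-\frac12)$, and let $J=[t_{\tau_-},t_{\tau_+}]\cap\mathbb R$. Define $W$ by
$$W(t)=\tfrac12t^2\quad(|t|\le a),\qquad W(\pm(a+s))=\tfrac12a^2+as+\tfrac12c_\pm s^2\quad(s\ge0).$$
For real $\xi$ and $t$, set
$$
Z(\xi)=\int_J e^{\xi t-W(t)}dt,\qquad p_\xi(t)=\frac{e^{\xi t-W(t)}}{Z(\xi)},\qquad f(t)=\int_{-a}^a p_\xi(t)\,d\xi .
$$
Finally, let $\Phi(\xi)=e^{-\xi^2/2}Z(\xi)$. Note that $p_{\pm a}(\pm a)=1/\Phi(\pm a)$.

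**Theorem 1 (scaling limit).** Let $\chi_n(z)=\mathbf 1_{A_n}(1+hz)$. Uniformly for bounded $z,w\in\mathbb C$,
$$h^2\,\mathbf K_n(1+hz,1+hw)=\chi_n(z)\chi_n(w)\big(K(z,w)+o(1)\big),$$
where
$$K(z,w)=\int_{-a}^a e^{i(\xi+a)\operatorname{Im}(z-w)}\sqrt{p_\xi(2\operatorname{Re}z)\,p_\xi(2\operatorname{Re}w)}\;d\xi .$$
In particular, the rescaled one-point function is
$$R_n(z)=\chi_n(z)\big(f(2\operatorname{Re}z)+o(1)\big).$$
It converges to $(\mathbf 1_Jf)(2\operatorname{Re}z)$ locally uniformly off the lines $2\operatorname{Re}z\in\partial J$, hence locally uniformly on $\mathbb C$ if there are no walls.

Now let $M_+=\max_k|\zeta_k|$ and $M_-=\min_k|\zeta_k|$. Call the side $\pm$ *hard* if $\tau_\pm$ is finite, and *soft* otherwise. On a hard side put $\hat r_\pm=r_{\tau_\pm}$. On a soft side put $\hat r_+=r_1$ or $\hat r_-=r_0$. Define
$$d_\pm=\pm\frac2h(M_\pm-\hat r_\pm),\qquad \gamma_\pm=2\log\frac{n}{2\rho\,\Phi(\pm a)\log n},$$
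$$
X_\pm=\begin{cases}\sqrt{c_\pm\gamma_\pm}\;d_\pm-\gamma_\pm&\text{on a soft side},\\[2pt] f(t_{\tau_\pm})\,d_\pm/h&\text{on a hard side}.\end{cases}
$$

**Theorem 2 (extreme moduli).** The pair $(X_-,X_+)$ converges in law to a pair of independent variables. The limiting distribution function is $\exp(-e^{-x})$, $x\in\mathbb R$, on a soft side, and $e^x$, $x\le0$, on a hard side.

## 3. The logarithmic radius

Write $\zeta=re^{i\theta}$ and $r=e^{ht/2}$. Put $a_n=\rho_n/2$, so that $n\log r=a_nt$. Define
$$V_n(t)=ng_n(r)-a_nt,\qquad W_n(t)=ng_n^c(r)-a_nt .$$
Since $4r^2\Delta Q_n=r^2g_n''+rg_n'$, differentiation gives
$$V_n'(t)=a_n\big(rg_n'(r)-1\big),\qquad V_n''(t)=\frac{r^2\Delta Q_n(r)}{\Delta Q_n(1)} .$$

We have $g_n'(1)=1$, $g_n''(1)=O(n)$, and $g_n'''=O(n)$ near $1$. So the $r$-derivative of $r^2\Delta Q_n$ is $O(n)$ near $1$, and $V_n''=1+O(|r-1|)$ there. Everything we need about the potential is now contained in
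$$
V_n\text{ is convex},\qquad V_n(0)=V_n'(0)=0,\qquad V_n''(t)=1+O\Big(\frac{\log n}n\Big)\ \text{ for }|t|\le\log n. \tag{1}
$$
In particular $V_n\ge0$, and $V_n\to t^2/2$ and $V_n'\to t$ locally uniformly.

The equation for $r_\tau$ reads $V_n'(t)=\rho_n(\tau-\frac12)$. By (1) it has a unique solution, which tends to $t_\tau$. Thus $A_n$ corresponds to an interval $J_n$ whose endpoints tend to those of $J$. The radii $r_0,r_1$ correspond to points $b_-,b_+$ with $b_\pm\to\pm a$ and $V_n'(b_\pm)=\pm a_n$.

The height of $V_n$ above its tangent at $b_\pm$ is
$$D_\pm(s)=V_n(b_\pm\pm s)-V_n(b_\pm)-a_ns .$$
This function is convex and nonnegative, with $D_\pm(0)=D_\pm'(0)=0$, and it tends to $s^2/2$ locally uniformly. Confinement multiplies this height by $c_\pm$. Indeed, the definition of $g_n^c$ says that $W_n=V_n$ on $[b_-,b_+]$ and
$$
W_n(b_\pm\pm s)=V_n(b_\pm)+a_ns+c_\pm D_\pm(s),\qquad s\ge0. \tag{2}
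$$
Hence $W_n\to W$ locally uniformly. Put
$$Z_n(\xi)=\int_{J_n}e^{\xi t-W_n(t)}dt,\qquad p_{n,\xi}(t)=\frac{e^{\xi t-W_n(t)}}{Z_n(\xi)}\quad(t\in\mathbb R).$$

**Lemma.** Uniformly for $|\xi|\le a+1$,
$$
p_{n,\xi}(t)\to p_\xi(t)\ \text{ locally uniformly in }t,\qquad p_{n,\xi}(t)\le Ce^{-|t|}\ \text{ for all }t. \tag{3}
$$

*Proof.* The three terms in (2) are nonnegative, and replacing $c_\pm$ by $1$ gives $V_n$. So $W_n\ge mV_n$ with $m=\min(1,c_-,c_+)$.

Fix $T$ with $m(T-1)\ge a+2$. The function $V_n$ lies above its tangents at $\pm T$, whose slopes tend to $\pm T$. Thus $V_n(t)\ge(T-1)|t|-C$, and so
$$
W_n(t)\ge(a+2)|t|-C\qquad\text{for all }t. \tag{4}
$$
The limit $W$ obeys the same bound. By dominated convergence,
$$\sup_{|\xi|\le a+1}|Z_n(\xi)-Z(\xi)|\le\int_{\mathbb R} e^{(a+1)|t|}\,\big|\mathbf 1_{J_n}e^{-W_n}-\mathbf 1_Je^{-W}\big|\,dt\longrightarrow0 .$$
Since $Z$ is continuous and positive, (3) follows from $W_n\to W$ and (4). ∎

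## 4. Proof of Theorem 1

Let
$$
\xi_j=jh-a_n,\qquad j=1,\dots,n. \tag{5}
$$
These are the right endpoints of the $n$ equal cells, of length $h$, of $[-a_n,a_n]$. Since $dA=hr^2\,dt\,d\theta/2\pi$ and $r^{2j}=e^{jht}$,
$$
|\zeta^{j-1}|^2e^{-ng_n^c(r)}\,dA=h\,e^{\xi_jt-W_n(t)}\,dt\,\frac{d\theta}{2\pi}. \tag{6}
$$
So the squared norm of $\zeta^{j-1}$ is $hZ_n(\xi_j)$. It is finite by (4), so the ensemble is well defined. The monomials are orthogonal by rotation invariance, and we may take
$$\varphi_j(\zeta)=\mathbf 1_{J_n}(t)\,r^{-1}e^{i(j-1)\theta}\sqrt{p_{n,\xi_j}(t)/h}.$$
Therefore, for $\zeta,\zeta'\in A_n\setminus\{0\}$ with coordinates $(t,\theta)$ and $(t',\theta')$, we have exactly
$$
h^2\,\mathbf K_n(\zeta,\zeta')=\frac{h}{|\zeta\zeta'|}\sum_{j=1}^n e^{i(j-1)(\theta-\theta')}\sqrt{p_{n,\xi_j}(t)\,p_{n,\xi_j}(t')}. \tag{7}
$$
The kernel vanishes if either point lies outside $A_n$.

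For $\zeta=1+hz$ with $z$ bounded, $\log\zeta=hz+O(h^2)$. Hence, uniformly in $z$ and $j$,
$$|\zeta|=1+o(1),\qquad t=2\operatorname{Re}z+o(1),\qquad (j-1)\theta=(\xi_j+a)\operatorname{Im}z+o(1).$$
The same holds for $\zeta'=1+hw$. By (3), the right side of (7) is a Riemann sum for $K(z,w)$, up to a uniform $o(1)$. The integrand of $K$ is jointly continuous in $(\xi,z,w)$, so these sums converge uniformly for bounded $z,w$.

Finally, on a compact set avoiding the lines $2\operatorname{Re}z\in\partial J$, we have $\chi_n(z)=\mathbf 1_J(2\operatorname{Re}z)$ for large $n$. ∎

## 5. Proof of Theorem 2

For a Borel set $B\subset J_n$, Kostlan's formula states that
$$
\mathbf P(\text{no particle has }t\in B)=\prod_{j=1}^n(1-q_j),\qquad q_j=\int_Bp_{n,\xi_j}(t)\,dt. \tag{8}
$$
To see this, expand $|\det\varphi_j(\zeta_k)|^2/n!$ as a sum over pairs of permutations and integrate over the event. The angular integrals kill each term with two different permutations. Each of the other $n!$ terms contributes $\prod_j(1-q_j)/n!$.

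Fix $x_-,x_+$, with $x_\pm\le0$ on a hard side. The event $\{X_-\le x_-,\ X_+\le x_+\}$ has the form (8) with $B=B_-\cup B_+$, where $B_\pm$ are intervals at the two ends of $J_n$. As computed below, $B_\pm$ shrinks to the wall on a hard side and recedes to $\pm\infty$ on a soft side. So the two intervals are eventually disjoint, and $\max_jq_j\to0$ by the bound in (3). Consequently
$$\log\mathbf P(X_-\le x_-,\,X_+\le x_+)=-(1+o(1))(N_-+N_+),\qquad N_\pm=\int_{B_\pm}\sum_jp_{n,\xi_j}(t)\,dt .$$
Write $x=x_\pm$. It remains to show that $N_\pm\to|x|$ on a hard side and $N_\pm\to e^{-x}$ on a soft side.

**Hard side.** The excluded radii form an interval of length $h^2|x|/(2f(t_{\tau_\pm}))$ next to the wall. Since $dt=2\,dr/(hr)$, the interval $B_\pm$ has length $(1+o(1))\,h|x|/f(t_{\tau_\pm})$. By (3) and (5), $h\sum_jp_{n,\xi_j}(t)\to f(t_{\tau_\pm})$ uniformly on $B_\pm$. So $N_\pm\to|x|$.

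**Soft outer side.** Drop the subscript $+$ and put $\sigma=\sqrt{\gamma/c}$, which has order $\sqrt{\log n}$. Use the variables $s$ and $y$ given by
$$t=b+s,\qquad s=\sigma+\frac{y}{c\sigma}.$$
The threshold $X=x$ is $d=\sigma+x/(c\sigma)$. As $r_1=1+O(h)$, it corresponds to
$$s=\frac2h\log\Big(1+\frac{hd}{2r_1}\Big)=d+O(h\sigma^2).$$
Thus $B=\{y>x_n\}$ with $x_n=x+O(h\sigma^3)\to x$.

By (2) and (5), the density factorises exactly for $s\ge0$:
$$\sum_jp_{n,\xi_j}(b+s)=e^{-cD(s)}S(s),\qquad S(s)=\sum_{k=0}^{n-1}p_{n,\,a_n-kh}(b)\,e^{-khs}.$$
Therefore
$$
N=\int_{x_n}^\infty e^{\gamma/2-cD(s)}\cdot\frac{e^{-\gamma/2}S(s)}{c\sigma}\;dy. \tag{9}
$$

*The first factor.* For fixed $y$, (1) gives
$$cD(s)=\tfrac12cs^2+o(1)=\tfrac12\gamma+y+o(1).$$
So this factor tends to $e^{-y}$. The tangent to $D$ at $\sigma$ gives
$$cD(s)\ge cD(\sigma)+y\,D'(\sigma)/\sigma,$$
and $D'(\sigma)/\sigma\to1$ by (1). So the factor is at most $Ce^{-y/2}$ for all $y\ge x-1$.

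*The second factor.* For fixed $y$ we have $s\to\infty$ and $hs\to0$. The geometric weights $(1-e^{-hs})e^{-khs}$, $k\ge0$, have total mass $1$. For any $\varepsilon>0$, those with $kh\ge\varepsilon$ have mass at most $e^{-\varepsilon s}\to0$.

By (3), the coefficients $p_{n,a_n-kh}(b)$ of $S$ are bounded. Those with $kh<\varepsilon$ are uniformly close to $p_a(a)=1/\Phi(a)$ when $\varepsilon$ is small and $n$ is large. Hence $(1-e^{-hs})S(s)\to1/\Phi(a)$, that is, $S(s)\sim1/(h\sigma\Phi(a))$. By the definition of $\gamma$,
$$\frac{e^{-\gamma/2}S(s)}{c\sigma}\sim\frac{2\rho\log n}{nh\,c\sigma^2}=\frac{\rho}{\rho_n}\cdot\frac{2\log n}{\gamma}\longrightarrow1 .$$
This factor decreases in $y$ and converges at $y=x-1$, so it is uniformly bounded for $y\ge x-1$.

Dominated convergence in (9) now gives $N\to\int_x^\infty e^{-y}dy=e^{-x}$.

**Soft inner side.** Take $t=b_--s$. The threshold is now $s=-\frac2h\log(1-\frac{hd}{2r_0})=d+O(h\sigma^2)$. By (2) and (5), the same factorisation holds with $c_-$, $D_-$ and
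$$S(s)=\sum_{k=1}^np_{n,\,-a_n+kh}(b_-)\,e^{-khs}.$$
The missing term $k=0$ has geometric weight $1-e^{-hs}\to0$. So the argument above applies unchanged, with $\Phi(-a)$ in place of $\Phi(a)$. ∎

## 6. Recovering the statements of Byun and Seo

**Scaling limits.** The function $I(t)=t^2/2-W(t)$ is the function $I^{(\mathbf c)}$ of [BS]. Completing the square gives
$$\Phi(\xi)=\int_Je^{-\frac12(t-\xi)^2+I(t)}dt,\qquad f(t)=e^{I(t)}\int_{-\rho/2}^{\rho/2}\frac{e^{-\frac12(t-\xi)^2}}{\Phi(\xi)}\,d\xi .$$
Theorem 1 therefore contains the following results of [BS].

- **Theorem 2.1.** Take $J=\mathbb R$, or put a wall at $\tau_-=0$ or $\tau_+=1$ when a confinement parameter is infinite. The case $c_\pm=1$, $J=\mathbb R$ is their Theorem 1.1.
- **Theorem 2.2.** Take $c_\pm=1$ and $\tau_\pm$ finite.
- **The $n\to\infty$ limit in Corollary 2.3.** Take $c_\pm=1$, $\tau_-=-\infty$ and $\tau_+=\tau$, and translate $z$ by $(r_\tau-1)/h\to t_\tau/2$.

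Our kernel $K$ is theirs multiplied by $u(z)\overline{u(w)}$, where $u(z)=e^{i(a+\operatorname{Re}z)\operatorname{Im}z}$. This factor does not change the correlation functions.

**Uniformity at a wall.** In [BS] the convergence is called locally uniform even when there are walls. This must be read as locally uniform off the walls.

Indeed, take a disc centred on a limiting wall. On this disc, both $R_n$ and its limit take only the value $0$ and values above a fixed positive constant. Uniform convergence would force their zero sets to agree for large $n$. But one zero set is bounded by a circular arc and the other by a line. The formula with $\chi_n$ in Theorem 1 is the version that holds uniformly across the wall.

**Extreme moduli.** In [BS, Theorem 2.4] the moduli are scaled with $\rho$ in place of $\rho_n$.

In part (ii), $(\tau_-,\tau_+)=(0,1)$. Their constants $R^{(\infty)}(\pm\rho/4)$, read as limits from inside the strip, equal $f(\pm a)$. Their variables are thus $(\rho_n/\rho)^2X_\pm$, and part (ii) follows from Theorem 2.

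In part (i), both sides are soft, their $c_n,c_n'$ are our $\gamma_+,\gamma_-$, and their variables are
$$
\frac{\rho_n}{\rho}\,X_\pm+\gamma_\pm\,\frac{\rho_n-\rho}{\rho}. \tag{10}
$$
Since $\gamma_\pm\sim2\log n$, Theorem 2 shows that these converge to the standard Gumbel law **if and only if** $(\rho_n-\rho)\log n\to0$.

This condition does not follow from the hypotheses. For any sequence $\rho_n\to\rho$, the induced Ginibre potential
$$g_n(r)=\kappa_n(r^2-1)-(2\kappa_n-1)\log r,\qquad \kappa_n=n/\rho_n^2,$$
satisfies them. With $\rho_n=\rho+(\log n)^{-1/2}$, the variables (10) tend to $+\infty$ in probability. So Theorem 2 proves part (i) as printed in every case where it is true, and proves it in all cases once the centring uses $\rho_n$.
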